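# Valuation bases for series fields by a change of variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-V. Kuhlmann, S. Kuhlmann and J. W. Lee proved that a field of generalized power series with their transcendence degree reduction property has a valuation basis. In characteristic 0 they proved the same for its group of 1-units, when that group is divisible. We give a short elementary proof of both statements in full generality. The original proof specializes variables to constants and has to control the resulting poles. We replace each variable by an unused one, so that no poles occur.

## 1. Introduction

### The theorem

Throughout, $G$ is a countable ordered abelian group. For a vector space $M$ over a field $K$, let $M((G))$ be the space of series $f=\sum_{g\in G}f_gt^g$ with coefficients in $M$ and well-ordered support. The *value* $v(f)$ is the least element of the support, and $v(0)=\infty$. Linear maps on coefficients act on series coefficientwise, and they never decrease values.

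A family $(b_i)$ of nonzero series is *valuation independent* if
$$v\Big(\sum k_ib_i\Big)=\min\{v(b_i):k_i\ne0\}$$
for all finite $K$-linear combinations. Such a family is linearly independent, and is called a *valuation basis* of its span.

For a field $F$, let $F(G)$ be the subfield of $F((G))$ generated by $F$ and the $t^g$. For a subfield $L\subseteq F((G))$, put
$$\mathcal I(L)=\{f\in L:v(f)>0\},\qquad \mathcal U(L)=1+\mathcal I(L).$$
The multiplicative group $\mathcal U(L)$ carries the valuation $u\mapsto v(u-1)$, and valuation bases for it are defined in the same way.

**Definition** ([KKL, §2]). Let $F$ be algebraically closed, let $K\subseteq F$ be a countably infinite subfield, and let $L$ be a field with $F(G)\subseteq L\subseteq F((G))$. Then $L$ has the *transcendence degree reduction property* (TDRP) over $K$ if the following hold.

* **(T1)** $L\cap E((G))$ is countable for every countable field $E$ with $K\subseteq E\subseteq F$. (That $L$ is the union of these sets is automatic.)
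* **(T2)** Let $K\subseteq E\subset E'\subseteq F$ with $E,E'$ algebraically closed, let $\{\alpha\}$ be a transcendence basis of $E'/E$, and let $s_1,\dots,s_n\in L\cap E'((G))$. Then there is a place $P:E'\to E\cup\{\infty\}$ that is the identity on $E$, sends $\alpha$ and $\alpha^{-1}$ into $K$, is finite on the coefficients of each $s_i$, and satisfies $Ps_i\in L$ for all $i$.

Condition (T2) combines the second and third axioms of [KKL]. If $F$ is real closed, $L$ has the TDRP when $L\oplus\sqrt{-1}\,L\subseteq F(\sqrt{-1})((G))$ does.

**Theorem 1** ([KKL, Theorems 2.1 and 2.2]). *Let $F$ be algebraically closed or real closed, let $K\subseteq F$ be a countably infinite subfield, and let $F(G)\subseteq L\subseteq F((G))$ have the TDRP over $K$.*

1. *$L$ and $\mathcal I(L)$ have $K$-valuation bases.*
2. *If $K=\mathbb Q$ and $\mathcal U(L)$ is divisible, then $\mathcal U(L)$ is a valued $\mathbb Q$-vector space and has a $\mathbb Q$-valuation basis.*

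### Previous work

Brown [B] proved that every valued vector space of countable dimension has a valuation basis. This settles Theorem 1 for countable $F$. The appendix of [KKL] gives a short proof when $|F|\le\aleph_1$.

The only proof I know for general $F$ is that of [KKL, §4]. It applies a product of operators $\mathrm{id}-P$, where each place $P$ sends a variable to a constant. A place can be finite on a sum and infinite on its summands. To handle this, the proof embeds the coefficient fields into Puiseux series fields, using the algebraic closedness of the latter and the conjugacy theorem for extensions of valuations. It then proves optimal approximation theorems, proves an intersection lemma by composing further places, and extends bases inductively by a relative version of Brown's theorem.

### What is new

We apply (T2) to $\alpha=x-y$, where $y$ is a variable that does not occur in the given series. On all elements not involving $y$, the resulting place is a **field embedding**. This reduces Theorem 1 to the following criterion, which does not mention places.

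Let $F$ be algebraically closed, let $K$ be a subfield, and let $T$ be a transcendence basis of $F/K$. For $Z\subseteq T$, let $F_Z$ be the algebraic closure of $K(Z)$ in $F$. For $V\subseteq F((G))$, put $V_Z=V\cap F_Z((G))$. We write $T\setminus x$ for $T\setminus\{x\}$.

**Theorem 2.** *Let $V\subseteq F((G))$ be a $K$-subspace with the following properties.*

* **(A)** *$V$ is the union of the $V_Z$ with $Z$ finite, and each of these is countable.*
* **(B)** *For distinct $x,y\in T$ and $f\in V_{T\setminus y}$, there is a field embedding $\sigma:F_{T\setminus y}\to F$ that is the identity on $F_{T\setminus\{x,y\}}$ and satisfies $\sigma(x)\in y+K$ and $\sigma f\in V$.*

*Then every $K$-subspace of $V$ has a valuation basis.*

From [KKL] we keep three ideas: indexing by finite sets of variables, taking a product of difference operators, and using the logarithm. We need no Puiseux expansions, no extension or conjugacy theorems for valuations, no intersection lemma and no relative version of Brown's theorem. A single construction covers all characteristics and both parts of Theorem 1, and the real closed case follows by passing to a subspace. Beyond basic algebra, we use only the standard properties of the formal logarithm stated in §4.

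The proof occupies §§2–4. In §5 we show that the main application of [KKL], to algebraic series, follows directly from Theorem 2. It holds over every coefficient field and requires no verification of the TDRP.

## 2. A lemma from linear algebra

This lemma is classical. Part (a) is the analogue of Kulikov's criterion for abelian $p$-groups, and part (b) is Brown's theorem. For results of the type (c), see [F, H]. We include the proof.

**Lemma 3.** *A subspace $V\subseteq M((G))$ has a valuation basis in each of the following cases.*

* (a) *$V$ is the union of subspaces $V_1\subseteq V_2\subseteq\cdots$, on each of which $v$ takes finitely many values.*
* (b) *$V$ has countable dimension.*
* (c) *$V$ is contained in a space that has a valuation basis $B$.*

*Proof.* (a) By Zorn's lemma, choose $B_1\subseteq B_2\subseteq\cdots$ with $B_n$ a maximal valuation independent subset of $V_n$. Suppose that $B_n$ does not span $V_n$, and take $f\in V_n\setminus\operatorname{span}B_n$ of largest value. For $w\in\operatorname{span}B_n$ we have $v(f+w)\le v(f)$, which forces $v(f+w)=\min\{v(f),v(w)\}$. So $B_n\cup\{f\}$ is valuation independent, a contradiction. Hence $\bigcup B_n$ is a valuation basis of $V$.

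(b) Nonzero series with distinct values are linearly independent, so (a) applies with finite-dimensional $V_n$.

(c) Write $G=\{g_1,g_2,\dots\}$ and apply (a) to
$$V_n=V\cap\operatorname{span}\{b\in B:v(b)\in\{g_1,\dots,g_n\}\}.\qquad\blacksquare$$

## 3. Proof of Theorem 2

By Lemma 3(c), it suffices to find a valuation basis of $V$. If $T$ is finite, then $V$ is countable and Lemma 3(b) applies. Otherwise, set aside a countably infinite set $S\subseteq T$ of spare variables.

In this section $X$ and $Y$ denote finite subsets of $T\setminus S$. Define the $K$-vector spaces
$$W_X=\bigcup_{Z\subseteq S\cup X\text{ finite}}V_Z,\qquad W_{<X}=\sum_{x\in X}W_{X\setminus x},\qquad N_X=\sum_{x\in X}F_{T\setminus x},$$
where empty sums are $0$. By (A), each $W_X$ is countable and $V=\bigcup_XW_X$. Let $q_X:F\to F/N_X$ be the quotient map. If $x\in X\setminus Y$, then the series in $W_Y$ have coefficients in $F_{T\setminus x}\subseteq N_X$. Thus
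$$q_X(W_Y)=0\quad\text{whenever }Y\not\supseteq X.\tag{1}$$
In particular, $q_X(W_{<X})=0$.

**Lemma 4.** *For every $f\in W_X$ there is $f^*\in f+W_{<X}$ with $v(f^*)=v(q_Xf)$.*

For $X=\{x_1,x_2\}$, the idea is to take
$$f^*=f(x_1,x_2)-f(y_1,x_2)-f(x_1,y_2)+f(y_1,y_2),$$
with spare variables $y_1,y_2$. This cancels every coefficient of the form $a(x_1)+b(x_2)$.

*Proof.* We first show that for each $h\in W_X$ and $x\in X$ there is a $K$-linear map $D:F\to F$ such that
$$Dh\in h+W_{X\setminus x},\qquad D(F_{T\setminus x})=0,\qquad D(F_{T\setminus z})\subseteq F_{T\setminus z}\ \text{ for all }z\in X.\tag{2}$$
We use the fact that a field embedding over $K$ that maps $Z$ into $F_{Z'}$ also maps $F_Z$ into $F_{Z'}$.

Choose a finite $Z\subseteq S\cup X$ with $h\in V_Z$, and list $S\setminus Z$ as $y_0,y_1,\dots$ without repetition. Since $F$ is algebraically closed, there is a field embedding
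$$\rho:F\to F_{T\setminus y_0}$$
that is the identity on $F_{T\setminus\{y_0,y_1,\dots\}}$ and sends each $y_i$ to $y_{i+1}$. In particular, $\rho h=h$. Let $\sigma$ be given by (B) for $x$, $y_0$ and $h$, and put
$$D=\rho-\sigma\rho.$$

We check (2). First, $Dh=h-\sigma h$, and $\sigma h\in V_{(Z\setminus x)\cup\{y_0\}}\subseteq W_{X\setminus x}$. Next, for $z\in X$ the map $\rho$ sends $F_{T\setminus z}$ into $F_{T\setminus\{z,y_0\}}$. If $z=x$, then $\sigma$ is the identity on the latter field, so $D(F_{T\setminus x})=0$. If $z\ne x$, then $\sigma$ maps that field into $F_{T\setminus z}$. This proves (2).

Now write $X=\{x_1,\dots,x_n\}$. Successively choose $D_j$ as in (2) for $x=x_j$ and $h=D_{j-1}\cdots D_1f\in W_X$. Put $\Delta=D_n\cdots D_1$ (the identity if $n=0$) and $f^*=\Delta f$. Then $f^*\in f+W_{<X}$.

The space $F_{T\setminus x_j}$ is preserved by $D_1,\dots,D_{j-1}$ and killed by $D_j$. So $\Delta$ kills $N_X$, and therefore factors through $q_X$. Together with (1), this gives
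$$v(f^*)\ge v(q_Xf)=v(q_Xf^*)\ge v(f^*).\qquad\blacksquare$$

**The basis.** For each $X$, the countable space $q_X(W_X)\subseteq(F/N_X)((G))$ has a valuation basis, by Lemma 3(b). By Lemma 4, each member of this basis has a preimage in $W_X$ of the same value. Choose one such preimage for each member, and call the resulting family $B_X$. We show that the families $B_X$ together form a valuation basis of $V$.

*Spanning.* Let $f\in W_X$. After subtracting a linear combination of $B_X$, we may assume $q_Xf=0$. Then $f^*=0$ in Lemma 4, so $f\in W_{<X}$. By induction on $|X|$, the space $W_X$ is spanned by the $B_Y$ with $Y\subseteq X$.

*Independence.* Consider a nontrivial finite linear combination, and let $g$ be the least value of a member occurring in it. We must show that the coefficient of $t^g$ in the combination is nonzero. Members of larger value do not contribute to this coefficient, so discard them. Choose $X$ maximal under inclusion such that a member of $B_X$ remains, and apply $q_X$. By (1), all terms from the other families $B_Y$ vanish. What is left is a nontrivial combination of valuation independent series of value $g$. Its coefficient of $t^g$ is nonzero, so the original coefficient was nonzero too.

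This proves Theorem 2. $\blacksquare$

## 4. Proof of Theorem 1

Assume first that $F$ is algebraically closed, and fix a transcendence basis $T$ of $F/K$.

**$L$ satisfies (B).** Let $x,y\in T$ be distinct and let $f\in L_{T\setminus y}$. Apply (T2) to $f$ with
$$E=F_{T\setminus x},\qquad E'=F,\qquad\alpha=x-y.$$
The resulting place satisfies $P(x)=y+k$ for some $k\in K$. On the polynomial ring $K[T\setminus y]$ it is therefore the substitution $x\mapsto y+k$, which is injective. So the valuation ring of $P$ contains the field $K(T\setminus y)$. Being integrally closed in $F$, it contains $F_{T\setminus y}$. The restriction of $P$ to this field is the required embedding $\sigma$.

**$L$ satisfies (A).** For finite $Z$, the set $L_Z$ is countable by (T1). Given $f\in L$, let $E'\subseteq F$ be the algebraic closure of the field generated over $K$ by the coefficients of $f$. This field is countable. It suffices to show that $E'/K$ has finite transcendence degree, since then $E'\subseteq F_Z$ for a finite $Z$. (This finiteness is also used in [KKL, §4], where it is attributed to the first axiom. We derive it from (T1) and (T2).)

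Suppose the degree is infinite, and choose a transcendence basis $c,c_1,c_2,\dots$ of $E'/K$ among the coefficients of $f$. For each sequence $\varepsilon=(\varepsilon_i)$ of zeros and ones, let $E_\varepsilon\subset E'$ be the algebraic closure of $K(c_i-\varepsilon_ic:i\ge1)$. Then $\{c\}$ is a transcendence basis of $E'/E_\varepsilon$. So (T2) gives a place $P_\varepsilon:E'\to E_\varepsilon\cup\{\infty\}$, the identity on $E_\varepsilon$, with $P_\varepsilon f\in L\cap E'((G))$. We have
$$P_\varepsilon(c_i)=c_i\iff c_i\in E_\varepsilon\iff\varepsilon_i=0.$$
Hence the uncountably many series $P_\varepsilon f$ are distinct. This contradicts (T1).

**Part 1.** By Theorem 2, every $K$-subspace of $L$ has a valuation basis. In particular, $L$ and $\mathcal I(L)$ do.

**Part 2.** Let $K=\mathbb Q$. We use the following standard facts (see [N, A]). For any field $E$ of characteristic 0, the usual power series define mutually inverse group isomorphisms $\log$ and $\exp$ between $\mathcal U(E((G)))$ and $\mathcal I(E((G)))$. They commute with embeddings of coefficient fields, and $\log u$ has the same leading term as $u-1$.

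Consider the $\mathbb Q$-vector space
$$\Lambda(L)=\{\tfrac1n\log u:u\in\mathcal U(L),\ n\ge1\}.$$
The series $\frac1n\log u$ has coefficients in $F_Z$ if and only if $u$ does. Also $\sigma(\frac1n\log u)=\frac1n\log\sigma u$ for an embedding $\sigma$. Hence $\Lambda(L)$ inherits (A) and (B) from $L$, and all its subspaces have valuation bases. If $\mathcal U(L)$ is divisible, then $\log$ is a value-preserving isomorphism of $\mathcal U(L)$ onto a $\mathbb Q$-subspace of $\Lambda(L)$. This proves part 2.

**The real closed case.** By definition, the arguments above apply to $L'=L\oplus\sqrt{-1}\,L$. Now $L$ and $\mathcal I(L)$ are $K$-subspaces of $L'$. Under the hypotheses of part 2, $\log\mathcal U(L)$ is a $\mathbb Q$-subspace of $\Lambda(L')$. So all three have valuation bases. $\blacksquare$

## 5. Algebraic series

This section is not needed for Theorem 1. In [KKL, §3], the TDRP for algebraic series is verified using Hensel's lemma, ramification theory and the construction of places. Conditions (A) and (B) are much easier to check.

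**Corollary 5.** *Let $F$ be any field, let $K\subseteq F$ be a countable subfield, and let $L$ be the relative algebraic closure of $F(G)$ in $F((G))$.*

1. *Every $K$-subspace of $L$, for example $F(G)$, has a valuation basis.*
2. *If $F$ has characteristic 0, there is a group isomorphism $e:\mathcal I(L)\to\mathcal U(L)$ such that $e(f)-1$ and $f$ always have the same leading term. If $F$ is ordered, $e$ is therefore order preserving, that is, a restricted exponential.*

*Proof.* 1. Enlarging $F$ only enlarges $L$, so assume that $F$ is algebraically closed. Automorphisms of $F$ preserve $L$. Hence (B) holds: restrict an automorphism over $F_{T\setminus\{x,y\}}$ that exchanges $x$ and $y$.

For (A), let $f\in L$ satisfy $\sum_jp_jf^j=0$, where the $p_j$ are series of finite support, not all zero. The coefficients of the $p_j$ lie in $F_Z$ for some finite $Z$. The group $\operatorname{Aut}(F/F_Z)$ permutes the finitely many roots of this equation in $F((G))$, so every coefficient of $f$ has a finite orbit. Elements outside $F_Z$ are transcendental over $F_Z$ and have infinite orbits. Thus $f\in L_Z$.

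Now let $Z$ be any finite subset of $T$, and let $f\in L_Z$ satisfy an equation as above. Choose an $F_Z$-linear map $\lambda:F\to F_Z$ that does not kill all the $p_j$. Then $\sum_j(\lambda p_j)f^j=0$, so $f$ is algebraic over the countable field $F_Z(G)$. Hence $L_Z$ is countable, and Theorem 2 applies.

2. Take $K=\mathbb Q$. The group $\mathcal U(L)$ is divisible, because the $n$th root $\exp(\frac1n\log u)$ of $u\in\mathcal U(L)$ is algebraic over $L$. Let $L'$ be the field of algebraic series over an algebraic closure of $F$. We have shown that $L'$ satisfies (A) and (B), and as in §4 so does $\Lambda(L')$. Thus their respective subspaces $\mathcal I(L)$ and $\log\mathcal U(L)$ have valuation bases.

On either subspace, consider the linear map that sends each basis member to its leading term. By valuation independence, it preserves the leading term of every element. It is therefore injective, and its image is the span of all leading terms that occur. In both cases these are exactly the terms $at^g$ with $a\in F^\times$ and $g>0$. Composing one map with the inverse of the other gives an isomorphism $\phi:\mathcal I(L)\to\log\mathcal U(L)$ that preserves leading terms. Take $e=\exp\circ\,\phi$. $\blacksquare$
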